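\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\title[A short proof of the global trace formula]{A short proof of the global trace formula for ultradifferentiable Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\st}{\mathrm{s}}
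\newcommand{\un}{\mathrm{u}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lap}{Lap}

\begin{document}

\begin{abstract}
J\'ez\'equel established the trace formula of Dyatlov and Zworski for Anosov flows in Denjoy--Carleman classes larger than the Gevrey classes, by building a Hilbert space on which time averages of the Koopman semigroup are trace class. We give a short proof of his theorem, under the slightly weaker assumption that the derivatives of order $m$ of the data are bounded by $e^{o(m^2)}$. The space is defined by an explicit weight on Fourier coefficients in charts, and the trace class property is obtained by summing the moduli of the entries of a matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(\phi^t)_{t\in\R}$ be a smooth Anosov flow on a compact manifold $M$, with generator $V$. On suitable spaces of anisotropic distributions, $V$ has discrete spectrum in any prescribed right half-plane \cite{BL,BLc,FS,DG}. The eigenvalues found in this way are the \emph{Ruelle resonances}. They are also the zeros of a determinant built from the periodic orbits \cite{GLP,DZ}, and Dyatlov and Zworski \cite{DZ} proposed the more direct relation
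\[
\sum_{\lambda\text{ resonance}}e^{\lambda t}=\sum_{\gamma\text{ periodic orbit}}\frac{T_\gamma^\#}{|\det(I-\cP_\gamma)|}\,\delta_{T_\gamma}
\]
between distributions on $]0,+\infty[$. The notation is recalled in \S\ref{sec:setting}.

For real-analytic flows, this \emph{global trace formula} follows from the work of Rugh and Fried \cite{Rugh,Fried}. Its discrete-time analogue can fail in the $\cC^\infty$ category \cite{Jdiscrete}. J\'ez\'equel \cite{J} proved the formula in certain classes $\cC^{\kappa,\upsilon}$, $1<\upsilon<2$, which contain all Gevrey classes. He deduced it from the existence of a Hilbert space on which $V$ has discrete spectrum and time averages of the flow are trace class \cite[Theorem 1.7]{J}. For Gevrey flows there are two later approaches, through an FBI transform \cite{GBJ} and through Markov partitions \cite{J26}. They give more, namely the finite order of the determinant, but they do not cover the classes $\cC^{\kappa,\upsilon}$.

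We give here a new proof of the whole of \cite[Theorem 1.7]{J}. It has three steps.

First, we expand functions in Fourier series in finitely many small charts. Each Fourier mode carries a covector $\xi$. We call the mode stable, neutral or unstable according to which of the three components of $\xi$ is the largest, and we give it the weight $e^{A(\ln|\xi|)^2}$, $1$ or $e^{-A(\ln|\xi|)^2}$ accordingly. The modes form a discrete set, so the weight needs no regularity and a single partition in three is enough.

Second, we bound the weighted matrix of the flow entry by entry. Unless both modes are neutral, an entry is small either because the weight decreases or because the phase is non-stationary. Between two neutral modes the phase is non-stationary once time is counted as a variable. Thus, after averaging in time, the entries are summable.

Third, we define the norm of $u$ as the weighted $H^1$ norm in time of the Fourier coefficients of its evolution. This norm makes the semigroup bounded for all $t\geq0$, and it also controls the coefficients of $u$ itself. The Fourier expansion is then a nuclear decomposition of the time averages on the final space, and their trace is the sum of the diagonal entries.

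This replaces the Paley--Littlewood decompositions, the long chains of nested cones, the extensions of local diffeomorphisms and the Schatten class estimates of \cite{J}, as well as the transfer of spectral information from an auxiliary space. No statement of \cite{J} is used. We do not reprove the complements \cite[Propositions 1.9 and 1.10]{J}, on the counting of resonances and on the case $\upsilon\geq2$.

Several ingredients come from earlier work. Weights of the form $\exp(\pm(\ln|\xi|)^{c})$, and the idea of integrating a norm along the flow to deal with small times, are taken from \cite{J}. Fourier series are also used there, for one of the trace norm estimates, and the borderline weight $\exp(A(\ln|\xi|)^2)$ appears in \cite[Appendix E]{J} for the doubling map. The splitting of frequency transitions into those that gain weight and those that are non-stationary is due to Baladi and Tsujii \cite{BT}. Anisotropic weights on Fourier series were used for analytic maps of the torus by Faure and Roy \cite{FR}, by Adam \cite{Adam}, and by Slipantschuk, Bandtlow and Just \cite{SBJ,SBJ2}, who also consider weights defined cone by cone. Related spaces for ultradifferentiable maps are constructed in \cite{Jcircle}, \cite[Appendix B]{J24} and \cite{J26}. The evaluation of the trace is Guillemin's computation \cite{Gui}, and the identification of the spectrum follows Faure and Sj\"ostrand \cite{FS}.

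The text is organized as follows. The results are stated in \S\ref{sec:setting}. In \S\ref{sec:ultra} we prove the few facts that we need on ultradifferentiable functions. The modes and their weights are introduced in \S\ref{sec:modes}, and the matrix of the flow is estimated in \S\ref{sec:matrix}. We build the Hilbert space in \S\ref{sec:space}, and study traces and spectra in \S\ref{sec:trace}. Appendix~\ref{app} checks that the eigenvalues we obtain are the Ruelle resonances.

\tableofcontents

\section{Setting and main statements}\label{sec:setting}

Let $M$ be a compact manifold without boundary, of dimension $n=d+1\geq3$. Let $V$ be a smooth vector field on $M$ with flow $(\phi^t)_{t\in\R}$, and let $g:M\to\C$ be smooth.

\begin{df}\label{def:anosov}
The flow is \emph{Anosov} if $V$ has no zero and there are an invariant splitting $TM=E^\un\oplus E^\st\oplus\R V$, a metric and constants $C,\theta_0>0$ such that
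\[
\|D\phi^t|_{E^\st}\|\leq Ce^{-\theta_0t}\quad\text{and}\quad\|D\phi^{-t}|_{E^\un}\|\leq Ce^{-\theta_0t}\qquad\text{for }t\geq0.
\]
\end{df}

We assume this throughout, and recall that the splitting is then continuous \cite{KH}. Periodic orbits $\gamma$ need not be primitive. We write $T_\gamma$ for the length of $\gamma$, $T_\gamma^\#$ for its primitive length, and $\cP_\gamma$ for the restriction of $D_x\phi^{T_\gamma}$ to $E^\un_x\oplus E^\st_x$ at a point $x$ of $\gamma$. The Koopman operators are
\[
\cL_tu=e^{g_t}\,u\circ\phi^t,\qquad g_t=\int_0^tg\circ\phi^\tau\dd\tau .
\]
They form a group with generator $X=V+g$, and we set $\int_\gamma g=g_{T_\gamma}(x)$. The following result serves only to define resonances.

\begin{thm}[\cite{BL,BLc,DG}]\label{thm:smooth}
Let $R>0$. There is a Banach space $\cB$, with continuous inclusions $\cC^\infty(M)\subseteq\cB\subseteq\cD'(M)$, the first one dense, on which $(\cL_t)_{t\geq0}$ is a strongly continuous semigroup with generator $X$, and such that the spectrum of $X$ in $\{\Re z>-R\}$ consists of isolated eigenvalues of finite multiplicity.
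\end{thm}

These eigenvalues, counted with algebraic multiplicity, are the \emph{Ruelle resonances} in $\{\Re z>-R\}$.

Let $p\in\,]1,2]$. A smooth map $f$ between open subsets of Euclidean spaces is $\cC^{\infty,p}$ if, on every compact set $K$ and for every $\epsilon>0$, it satisfies a bound
\begin{equation}\label{eq:class}
|\partial^\alpha f(x)|\leq C_\epsilon\,e^{\epsilon|\alpha|^p}\qquad\text{for all }x\in K\text{ and all }\alpha .
\end{equation}
Gevrey maps, and in particular analytic maps, are $\cC^{\infty,p}$ for every $p$. We fix an atlas of $M$, and say that \emph{the data are} $\cC^{\infty,p}$ if the changes of charts, $g$ and $(t,x)\mapsto\phi^t(x)$ are $\cC^{\infty,p}$. In that case $\cC^{\infty,p}(M)$ and $\cD^p(M)$ denote the Fr\'echet spaces of $\cC^{\infty,p}$ functions and densities on $M$. Their seminorms are $\sup_me^{-\epsilon m^p}\|\cdot\|_{\cC^m}$ for $\epsilon>0$, the $\cC^m$ norms being computed in a fixed finite family of relatively compact charts. The dual $\cD^p(M)'$ has the weak-star topology, and $\cL_t$ and $X$ act on it by duality (see \S\ref{sec:ultra}).

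\begin{thm}\label{thm:main}
Suppose that the data are $\cC^{\infty,2}$, and let $t_0>0$. There is a separable Hilbert space $\cH$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $p\in\,]1,2]$ such that the data are $\cC^{\infty,p}$, there are continuous inclusions $\cC^{\infty,p}(M)\subseteq\cH\subseteq\cD^p(M)'$, and the first one has dense image.
\item Each $\cL_t$, $t\geq0$, is bounded on $\cH$.
\item The semigroup $(\cL_t)_{t\geq0}$ is strongly continuous on $\cH$. Its generator is $X$, with domain $\{u\in\cH:Xu\in\cH\}$.
\item The spectrum of $X$ on $\cH$ consists of isolated eigenvalues of finite multiplicity. They are the Ruelle resonances, with the same multiplicities.
\item If $h$ is a $\cC^\infty$ function on $]0,+\infty[$ with compact support in $[t_0,+\infty[$, then
\[
\cL[h]=\int_0^{+\infty}h(t)\cL_t\dd t
\]
is trace class on $\cH$. Its non-zero eigenvalues, with multiplicity, are the non-zero numbers $\Lap(h)(-\lambda)=\int h(t)e^{\lambda t}\dd t$, where $\lambda$ runs over the spectrum of $X$ with multiplicity. Moreover
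\begin{equation}\label{eq:trace}
\tr\cL[h]=\sum_\gamma\frac{T_\gamma^\#\,h(T_\gamma)\,e^{\int_\gamma g}}{|\det(I-\cP_\gamma)|}.
\end{equation}
\end{enumerate}
\end{thm}

In \cite{J} the data are $\cC^{\kappa,\upsilon}$ with $\kappa>0$ and $1<\upsilon<2$, which means that their derivatives of order $m$ are locally bounded by $C^{m+1}m!\,e^{m^\upsilon/\kappa}$. Such data are $\cC^{\infty,p}$ for every $p\in\,]\upsilon,2]$, and the spaces in (i) are those of \cite{J} with $\tilde\upsilon=p$. Hence Theorem~\ref{thm:main} contains \cite[Theorem 1.7]{J}.

By Lidskii's theorem \cite{GGK}, the trace of a trace class operator is the absolutely convergent sum of its eigenvalues. Since $t_0$ is arbitrary, we obtain the trace formula.

\begin{cor}
If the data are $\cC^{\infty,2}$, then for every $h\in\cC^\infty_c(]0,+\infty[)$ the series $\sum_\lambda\int h(t)e^{\lambda t}\dd t$ over the Ruelle resonances converges absolutely, and its sum is the right-hand side of \eqref{eq:trace}.
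\end{cor}

From now on the data are $\cC^{\infty,2}$ and $t_0$ is fixed. We abbreviate $\cE=\cC^{\infty,2}(M)$ and $\cF=\cD^2(M)$, so that $\cE\subseteq\cF'$.

\section{Ultradifferentiable functions}\label{sec:ultra}

All the counting below is absorbed by the fact that $(Cm)^m=e^{o(m^p)}$ for $p>1$.

\begin{lm}\label{lm:closure}
Suppose that $w$ and $\psi$ satisfy \eqref{eq:class} on $K$ for some $\epsilon>0$, and that $|\partial^\alpha u|\leq e^{\epsilon|\alpha|^p}$ on $\psi(K)$ for all $\alpha$. Then $|\partial^\alpha(w\cdot u\circ\psi)|\leq Ce^{3\epsilon|\alpha|^p}$ on $K$, where $C$ depends only on $\epsilon$, $C_\epsilon$, $p$ and the dimensions. The class $\cC^{\infty,p}$ is stable under products, composition and differentiation.
\end{lm}

\begin{proof}
Let $N$ be the number of components of $\psi$, and assume $C_\epsilon\geq1$. By induction, a derivative of order $m$ of $w\cdot u\circ\psi$ is a sum of at most $(m+N)^m$ terms. Each is the product of some $(\partial^\beta u)\circ\psi$, with $|\beta|\leq m$, and of at most $m+1$ derivatives of $w$ and $\psi$ whose orders $m_j$ add up to $m$. As $\sum m_j^p\leq m^p$, the sum is at most $(m+N)^mC_\epsilon^{m+1}e^{2\epsilon m^p}\leq Ce^{3\epsilon m^p}$. This takes care of products and composition. For differentiation, use $(m+1)^p\leq2^pm^p$ for $m\geq1$.
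\end{proof}

Consequently $V$ and $g_t(x)=t\int_0^1g(\phi^{t\tau}(x))\dd\tau$ are as regular as the data. The operator $X$ is continuous on $\cE$, and the $\cL_t$ are equicontinuous on $\cE$ for $t$ in a bounded set. By Taylor's formula, $\cL_{t+\tau}u-\cL_tu-\tau\cL_tXu$ is $O(\tau^2)$ in each seminorm of $\cE$ when $u\in\cE$. Thus $t\mapsto\cL_tu$ is a smooth curve in $\cE$. The transpose of $\cL_t$ is $\nu\mapsto\phi^t_*(e^{g_t}\nu)$, which has the same form in charts, so the same statements hold for the transposes on $\cF$. Hence $\cL_t$ and $X$ extend to commuting continuous operators on $\cF'$, and
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dt}\langle\cL_tu,\nu\rangle=\langle\cL_tXu,\nu\rangle\qquad\text{for }u\in\cF',\ \nu\in\cF .
\end{equation}
The same applies to $\cD^p(M)'$ when the data are $\cC^{\infty,p}$.

Set $\ell(r)=(\ln\max(1,r))^2$ for $r\geq0$. Completing the square in $\epsilon m^2-m\ln r$ gives
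\begin{equation}\label{eq:square}
e^{-\ell(r)/4\epsilon}\leq\inf_{m\in\N}r^{-m}e^{\epsilon m^2}\leq e^{\epsilon}e^{-\ell(r)/4\epsilon}\qquad\text{for }r\geq1,\ \epsilon>0 .
\end{equation}

\begin{lm}[Non-stationary phase]\label{lm:phase}
Let $w$ be smooth and supported in a compact set $K\subseteq[-1,1]^n$, and let $\psi$ be smooth and real-valued near $K$. Suppose that $|\nabla\psi|\geq c>0$ on $K$, and that $w$ and $\psi$ satisfy \eqref{eq:class} on $K$ with $p=2$, for all $\epsilon>0$. Then, for every $B>0$,
\[
\Big|\int e^{ir\psi}w\dd x\Big|\leq Ce^{-B\ell(r)}\qquad\text{for }r\geq1,
\]
where $C$ depends only on $B$, $c$, $n$ and the family $(C_\epsilon)_{\epsilon>0}$.
\end{lm}

\begin{proof}
Put $Y=\nabla\psi/|\nabla\psi|^2$ and $Pw=\operatorname{div}(wY)$. Integration by parts gives
\begin{equation}\label{eq:ipp}
\int e^{ir\psi}w\dd x=(i/r)^m\int e^{ir\psi}P^mw\dd x\qquad\text{for all }m\in\N .
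\end{equation}
The map $v\mapsto v/|v|^2$ is analytic away from $0$. By Lemma~\ref{lm:closure}, after enlarging the $C_\epsilon$, the field $Y$ also satisfies \eqref{eq:class} on $K$. Now $P^mw$ is a sum of at most $n^m(m+1)!$ products of $m+1$ derivatives of $w$ and $Y$, of total order $m$. So
\[
|P^mw|\leq n^m(m+1)!\,C_\epsilon^{m+1}e^{\epsilon m^2}\leq Ce^{2\epsilon m^2}.
\]
Take $\epsilon=1/(8B)$ and minimize over $m$ with \eqref{eq:square}.
\end{proof}

\section{Local modes and their weights}\label{sec:modes}

We begin with adapted norms, as in \cite{Mather}. Fix $\theta\in\,]0,\theta_0[$. Give $E^\st$ the continuous norm $v\mapsto\int_0^\infty e^{\theta\tau}|D\phi^\tau v|\dd\tau$, and give $E^\un$ the same norm with $\phi^{-\tau}$ in place of $\phi^\tau$. For these norms, Definition~\ref{def:anosov} holds with $1$ and $\theta$ in place of $C$ and $\theta_0$. For $\xi\in T_x^*M$, let $|\xi|_\st$ and $|\xi|_\un$ be the dual norms of the restrictions of $\xi$ to $E_x^\st$ and $E_x^\un$, and set
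\[
|\xi|_0=|\xi(V(x))|,\qquad|\xi|=\max(|\xi|_\st,|\xi|_0,|\xi|_\un).
\]
Define $\delta\in\,]0,1/7[$ by $1-7\delta=e^{-\theta t_0}$. If $t\geq t_0$, $\eta\in T^*_{\phi^t(x)}M$ and $\xi=\eta\circ D_x\phi^t$, then
\begin{equation}\label{eq:hyp}
|\xi|_\st\leq(1-7\delta)|\eta|_\st,\qquad|\eta|_\un\leq(1-7\delta)|\xi|_\un,\qquad|\xi|_0=|\eta|_0 .
\end{equation}

Cover $M$ by finitely many charts $\kappa_\omega:U_\omega\to\,]-1,1[^n$, $\omega\in\Omega$, obtained by translating charts of the atlas and restricting them to small neighbourhoods of points $x_\omega$. Let $\Gamma=\Omega\times\Z^n$. To $a=(\omega,k)\in\Gamma$ we attach the $1$-form $\xi_a=\mathrm d(k\cdot\kappa_\omega)$ on $U_\omega$ and the numbers
\[
|a|_\sigma=|\xi_a(x_\omega)|_\sigma\quad(\sigma=\st,0,\un),\qquad|a|=|\xi_a(x_\omega)| .
\]
Note that $|a|$ is comparable to $|k|$. By continuity in $x$ and homogeneity in $k$, the $U_\omega$ can be chosen so small that
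\begin{equation}\label{eq:freeze}
\big|\,|\xi_a(x)|_\sigma-|a|_\sigma\big|\leq\delta|a|\qquad\text{for all }a=(\omega,k),\ x\in U_\omega,\ \sigma\in\{\st,0,\un\}.
\end{equation}

\begin{df}
We call $a\in\Gamma$ \emph{stable}, \emph{neutral} or \emph{unstable} according to whether $|a|$ equals $|a|_\st$, $|a|_0$ or $|a|_\un$, ties being broken arbitrarily. With $A=(n+1)/\ln\frac{1-3\delta}{1-4\delta}$, we set
\[
G(a)=\begin{cases}A\,\ell(|a|)&\text{if $a$ is stable,}\\0&\text{if $a$ is neutral,}\\-A\,\ell(|a|)&\text{if $a$ is unstable.}\end{cases}
\]
\end{df}

For $a,b\in\Gamma$ we write $r_{ab}=\max(|a|,|b|)$ and $\rho_{ab}=(1+r_{ab})^{-2n-2}$. Pairs of frequencies range over $\Z^{2n}$, so
\begin{equation}\label{eq:summable}
\sum_{a,b\in\Gamma}\rho_{ab}<+\infty .
\end{equation}
The next lemma says that $G$ decreases along every transition that the flow can approximately realize, except between two neutral indices.

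\begin{lm}\label{lm:escape}
Let $a=(\omega,k)$ and $b=(\omega',k')$ be not both neutral. Suppose that there are $t\geq t_0$ and $x\in U_\omega\cap\phi^{-t}(U_{\omega'})$ such that
\begin{equation}\label{eq:stationary}
|\xi_b(\phi^t(x))\circ D_x\phi^t-\xi_a(x)|\leq\delta r_{ab}.
\end{equation}
Then $e^{G(a)-G(b)}\leq C\rho_{ab}$, where $C$ depends only on $n$ and $\delta$.
\end{lm}

\begin{proof}
Write $r=r_{ab}$. We may assume $r>0$. Let $\eta=\xi_b(\phi^t(x))$ and $\xi=\eta\circ D_x\phi^t$. By \eqref{eq:freeze} and \eqref{eq:stationary}, $|\eta|_\sigma$ is within $\delta r$ of $|b|_\sigma$, and $|\xi|_\sigma$ is within $2\delta r$ of $|a|_\sigma$. So \eqref{eq:hyp} gives
\begin{equation}\label{eq:three}
|a|_\st\leq(1-4\delta)r,\qquad|b|_\un\leq(1-4\delta)r,\qquad\big|\,|a|_0-|b|_0\big|\leq3\delta r .
\end{equation}
We claim that
\begin{equation}\label{eq:gain}
G(a)-G(b)\leq A\,\ell((1-4\delta)r)-A\,\ell((1-3\delta)r).
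\end{equation}
Suppose that $r=|a|$. By \eqref{eq:three}, $a$ is not stable. If $a$ is unstable, then $G(a)=-A\ell(r)$, while $-G(b)\leq A\ell(|b|_\un)\leq A\ell((1-4\delta)r)$. If $a$ is neutral, then $|b|\geq|b|_0\geq(1-3\delta)r>|b|_\un$. So $b$ is not unstable, hence it is stable, and $G(a)-G(b)\leq-A\ell((1-3\delta)r)$. In both cases \eqref{eq:gain} holds. The case $r=|b|$ is the same, after exchanging $a$ with $b$, $\st$ with $\un$, and $G$ with $-G$.

By the choice of $A$, the right-hand side of \eqref{eq:gain} equals $-(2n+2)\ln r$ plus a constant as soon as $(1-4\delta)r\geq1$, and it is never positive.
\end{proof}

Choose real functions $\chi_\omega$, compactly supported in $U_\omega$, with $\sum_\omega\chi_\omega^2=1$. We obtain them by dividing Gevrey bump functions in the charts by the square root of the sum of their squares, so that they are $\cC^{\infty,p}$ whenever the data are. For $a=(\omega,k)$, define a function and a density on $M$ by
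\[
e_a=\chi_\omega\,e^{ik\cdot\kappa_\omega},\qquad\mu_a=(2\pi)^{-n}\chi_\omega\,e^{-ik\cdot\kappa_\omega}\,\kappa_\omega^*|\mathrm dx| .
\]
Then $\langle u,\mu_a\rangle$ is the $k$th Fourier coefficient of $(\chi_\omega u)\circ\kappa_\omega^{-1}$, viewed as a function on $(\R/2\pi\Z)^n$.

\begin{lm}\label{lm:fourier}
For every $B>0$ there is a continuous seminorm $q$ on $\cE$ such that
\begin{equation}\label{eq:decay}
|\langle u,\mu_a\rangle|\leq q(u)\,e^{-B\ell(|a|)}\qquad\text{for }u\in\cE,\ a\in\Gamma .
\end{equation}
If $u\in\cC^\infty(M)$, then $u=\sum_a\langle u,\mu_a\rangle e_a$ in $\cC^\infty(M)$. If $u\in\cE$, the series converges absolutely in $\cE$. The same statements hold for densities, with $\cF$ in place of $\cE$ and with $e_a$ and $\mu_a$ exchanged.
\end{lm}

\begin{proof}
The expansion in $\cC^\infty(M)$ is Fourier inversion in each chart, together with $\sum\chi_\omega^2=1$. Let $k\neq0$, let $r=\max_j|k_j|$, which is comparable to $|a|$, and write $\|u\|_\epsilon=\sup_me^{-\epsilon m^2}\|u\|_{\cC^m}$. After $m$ integrations by parts, Lemma~\ref{lm:closure} gives $|\langle u,\mu_a\rangle|\leq C\|u\|_\epsilon\,r^{-m}e^{3\epsilon m^2}$. As $\epsilon$ is arbitrary, \eqref{eq:decay} follows from \eqref{eq:square}.

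By \eqref{eq:square} again, the derivatives of order $m$ of $y\mapsto e^{ik\cdot y}$ are bounded by $e^{\ell(r)/4\epsilon}e^{\epsilon m^2}$. So $\|e_a\|_{3\epsilon}\leq Ce^{\ell(r)/4\epsilon}$ by Lemma~\ref{lm:closure}. Taking $B$ large in \eqref{eq:decay}, we get absolute convergence in each seminorm. The proof for densities is identical.
\end{proof}

For $u\in\cF'$ we put
\[
\|u\|_G=\Big(\sum_{a\in\Gamma}e^{2G(a)}|\langle u,\mu_a\rangle|^2\Big)^{1/2}\in[0,+\infty].
\]
Since $|G(a)|\leq A\ell(|a|)$, Lemma~\ref{lm:fourier} shows that $\|\cdot\|_G$ is continuous on $\cE$, and that $q_0(\nu)=(\sum_ae^{-2G(a)}|\langle e_a,\nu\rangle|^2)^{1/2}$ is a continuous seminorm on $\cF$. Expanding $\nu$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq:duality}
|\langle u,\nu\rangle|\leq\|u\|_G\,q_0(\nu)\qquad\text{for }\nu\in\cF\text{ and }\|u\|_G<+\infty .
\end{equation}

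\section{The Koopman operator on local modes}\label{sec:matrix}

For $a=(\omega,k)$ and $b=(\omega',k')$, set $L_t(a,b)=\langle\cL_te_b,\mu_a\rangle$. In the chart $\kappa_\omega$,
\[
L_t(a,b)=\int w_t\,e^{i\Psi_t}\dd x,
\]
where
\[
w_t=(2\pi)^{-n}e^{g_t}\chi_\omega\cdot(\chi_{\omega'}\circ\phi^t),\qquad\Psi_t=k'\cdot\kappa_{\omega'}\circ\phi^t-k\cdot\kappa_\omega .
\]

\begin{prop}\label{prop:matrix}
Let $J\subseteq[t_0,+\infty[$ be a compact interval. There is $C>0$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $a$ and $b$ are not both neutral and $t\in J$, then
\[
e^{G(a)-G(b)}|L_t(a,b)|\leq C\rho_{ab};
\]
\item for all $a,b\in\Gamma$ and all $h\in\cC^\infty(\R)$ supported in $J$,
\[
e^{G(a)-G(b)}\Big|\int h(t)L_t(a,b)\dd t\Big|\leq C\|h\|_{\cC^{2n+2}}\,\rho_{ab}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $r=r_{ab}$. The $L_t(a,b)$ are uniformly bounded for $t\in J$, so we may assume $r\geq1$. The set of $(x,t)$ with $t\in J$, $x\in\supp\chi_\omega$ and $\phi^t(x)\in\supp\chi_{\omega'}$ is compact. On this set, $w_t(x)$ and $\Psi_t(x)/r$ satisfy \eqref{eq:class} with $p=2$ and with constants independent of $a$ and $b$, because $k/r$ and $k'/r$ are bounded.

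(i) If \eqref{eq:stationary} holds at some point, Lemma~\ref{lm:escape} gives the bound. The left-hand side of \eqref{eq:stationary} is $|\mathrm d_x\Psi_t|$, so in the remaining case $|\mathrm d_x\Psi_t|>\delta r$ on the support of $w_t$. Lemma~\ref{lm:phase}, with $\psi=\Psi_t/r$ and $B=2A+1$, then gives
\[
e^{G(a)-G(b)}|L_t(a,b)|\leq Ce^{2A\ell(r)}e^{-(2A+1)\ell(r)}\leq C'\rho_{ab}.
\]

(ii) In view of (i), we may assume that $a$ and $b$ are neutral, so that $G(a)=G(b)=0$. We have
\[
\partial_t\Psi_t(x)=\xi_b(V)(\phi^t(x)),\qquad\partial_t\Psi_t(x)-V\Psi_t(x)=\xi_a(V)(x).
\]
By \eqref{eq:freeze}, these numbers have modulus at least $(1-\delta)|b|$ and $(1-\delta)|a|$ respectively. So the gradient of $\Psi_t(x)/r$ in the variables $(x,t)$ is bounded from below, uniformly in $a$ and $b$. We conclude by applying \eqref{eq:ipp} in these variables, with amplitude $h(t)w_t(x)$ and $m=2n+2$.
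\end{proof}

\begin{cor}\label{cor:bounded}
There is $C_0\geq1$ such that $\|\cL_{t_0}u\|_G\leq C_0\|u\|_G$ for all $u\in\cE$.
\end{cor}

\begin{proof}
By Lemma~\ref{lm:fourier}, $\langle\cL_{t_0}u,\mu_a\rangle=\sum_bL_{t_0}(a,b)\langle u,\mu_b\rangle$. So it suffices to show that the matrix $e^{G(a)-G(b)}L_{t_0}(a,b)$ is bounded on $\ell^2(\Gamma)$. Outside the block where $a$ and $b$ are both neutral, its entries are summable, by Proposition~\ref{prop:matrix}(i) and \eqref{eq:summable}. On that block it coincides with the matrix $L_{t_0}(a,b)$. The latter is bounded on $\ell^2(\Gamma)$, being the composition of $c\mapsto\sum c_be_b$, of $\cL_{t_0}$ acting on $L^2(M)$, and of $v\mapsto(\langle v,\mu_a\rangle)_a$. The first and last maps are bounded by Parseval's identity.
\end{proof}

\section{Global space: construction}\label{sec:space}

For $u\in\cF'$ and $a\in\Gamma$, let $u_a(t)=\langle\cL_tu,\mu_a\rangle$. This function is smooth, and its derivative is given by \eqref{eq:derivative}.

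\begin{df}
For $u\in\cF'$, set
\[
\|u\|_\cH^2=\sum_{a\in\Gamma}e^{2G(a)}\|u_a\|^2_{H^1(0,t_0)}=\int_0^{t_0}\big(\|\cL_tu\|_G^2+\|\cL_tXu\|_G^2\big)\dd t .
\]
Let $\widehat\cH$ be the space of $u\in\cF'$ such that $\|u\|_\cH<+\infty$.
\end{df}

The norm $\|\cdot\|_\cH$ is continuous on $\cE$, because $\|\cdot\|_G$ is, and because the $\cL_t$, $0\leq t\leq t_0$, are equicontinuous. We define $\cH$ as the closure of $\cE$ in $\widehat\cH$. The Sobolev inequality $|u_a(0)|\leq C\|u_a\|_{H^1(0,t_0)}$ gives
\begin{equation}\label{eq:sobolev}
\|u\|_G\leq C\|u\|_\cH .
\end{equation}

\begin{lm}\label{lm:space}
The space $\cH$ is a separable Hilbert space that satisfies Theorem~\ref{thm:main}(i).
\end{lm}

\begin{proof}
By \eqref{eq:duality} and \eqref{eq:sobolev}, we have $|\langle u,\nu\rangle|\leq C\|u\|_\cH\,q_0(\nu)$. So the inclusion $\widehat\cH\subseteq\cF'$ is continuous, and a Cauchy sequence $(u^j)$ in $\widehat\cH$ converges in $\cF'$ to some $u$. The functions $u^j_a$ and their derivatives then converge pointwise, and Fatou's lemma gives $\|u^j-u\|_\cH\leq\liminf_l\|u^j-u^l\|_\cH$. Thus $\widehat\cH$ and $\cH$ are Hilbert spaces. By Lemma~\ref{lm:fourier}, the span of the $e_a$ is dense in $\cE$, hence in $\cH$, which is therefore separable.

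Suppose that the data are $\cC^{\infty,p}$. Then $\cC^{\infty,p}(M)$ is continuously included in $\cE$ and contains the $e_a$, so it is dense in $\cH$. Likewise $\cD^p(M)$ is continuously included in $\cF$ and contains the $\mu_a$, so it is dense in $\cF$. Restriction is thus a continuous injection of $\cF'$ into $\cD^p(M)'$, and it commutes with $\cL_t$ and $X$.
\end{proof}

\begin{lm}\label{lm:semigroup}
Items (ii) and (iii) of Theorem~\ref{thm:main} hold.
\end{lm}

\begin{proof}
Let $u\in\cE$ and $0\leq\tau\leq t_0$. By Corollary~\ref{cor:bounded},
\[
\int_0^{t_0}\|\cL_{t+\tau}u\|_G^2\dd t=\int_\tau^{t_0}\|\cL_tu\|_G^2\dd t+\int_0^\tau\|\cL_{t_0}\cL_tu\|_G^2\dd t\leq C_0^2\int_0^{t_0}\|\cL_tu\|_G^2\dd t .
\]
Adding the same inequality for $Xu$, we get $\|\cL_\tau u\|_\cH\leq C_0\|u\|_\cH$. As $\cE$ is dense in $\cH$ and $\cL_\tau$ is continuous on $\cF'$, the operator $\cL_\tau$ preserves $\cH$ and has norm at most $C_0$ there. Iteration gives (ii). The map $t\mapsto\cL_tu$ is continuous in $\cH$ when $u\in\cE$, hence for all $u\in\cH$ by density.

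Let $u\in\cH$. If $(\cL_tu-u)/t$ converges in $\cH$ as $t\to0^+$, its limit is $Xu$ by \eqref{eq:derivative}. Conversely, if $Xu\in\cH$, then \eqref{eq:derivative} shows that $\cL_tu-u=\int_0^t\cL_\tau Xu\dd\tau$, where the integrand is continuous in $\cH$. So $u$ is in the domain of the generator.
\end{proof}

\section{Global space: trace and spectrum}\label{sec:trace}

In this section $h$ is as in Theorem~\ref{thm:main}(v), extended by zero to $\R$. Integrals of operators are taken in the strong sense.

\begin{lm}\label{lm:nuclear}
The operator $\cL[h]$ is trace class on $\cH$, and
\begin{equation}\label{eq:diagonal}
\tr\cL[h]=\sum_{b\in\Gamma}\int h(t)L_t(b,b)\dd t ,
\end{equation}
where the series converges absolutely.
\end{lm}

\begin{proof}
Let $v=\cL[h]e_b$. Then $v_a(t)=\int h(\tau-t)L_\tau(a,b)\dd\tau$, and $v_a'(t)$ is given by the same formula with $-h'$ in place of $h$. For $0\leq t\leq t_0$, the functions $h(\cdot-t)$ are supported in a fixed compact subinterval of $[t_0,+\infty[$. So Proposition~\ref{prop:matrix}(ii) gives
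\[
\|\cL[h]e_b\|_\cH\leq\sum_ae^{G(a)}\|v_a\|_{H^1(0,t_0)}\leq Ce^{G(b)}\sum_a\rho_{ab}.
\]
By \eqref{eq:sobolev}, the linear form $u\mapsto\langle u,\mu_b\rangle$ has norm at most $Ce^{-G(b)}$ on $\cH$. Hence, by \eqref{eq:summable}, the series of rank one operators
\[
u\longmapsto\sum_{b\in\Gamma}\langle u,\mu_b\rangle\,\cL[h]e_b
\]
converges absolutely in trace norm. Its sum agrees with $\cL[h]$ on $\cE$ by Lemma~\ref{lm:fourier}, and so on $\cH$. The term of index $b$ has trace $\langle\cL[h]e_b,\mu_b\rangle$, which gives \eqref{eq:diagonal}.
\end{proof}

\begin{lm}\label{lm:trace}
Formula \eqref{eq:trace} holds.
\end{lm}

\begin{proof}
Fix $\omega$, and identify $U_\omega$ with its image in $]-1,1[^n$. On the open set of $(x,t)$ such that $t>0$ and $x,\phi^t(x)\in U_\omega$, define
\[
F(x,t)=\phi^t(x)-x,\qquad\beta(x,t)=h(t)e^{g_t(x)}\chi_\omega(x)\chi_\omega(\phi^t(x)).
\]
The function $\beta$ is smooth with compact support. The term $b=(\omega,k)$ of \eqref{eq:diagonal} is $(2\pi)^{-n}\iint\beta e^{ik\cdot F}\dd x\dd t$. This is the Fourier coefficient of index $-k$ of the measure $F_*(\beta\dd x\dd t)$, which is supported in $]-2,2[^n\,\subseteq\,]-\pi,\pi[^n$. These coefficients are summable by Lemma~\ref{lm:nuclear}. So the measure has a continuous density $f_\omega$, and the sum over $k$ is $f_\omega(0)$.

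We have $F(x,t)=0$ exactly when $x$ lies on a periodic orbit $\gamma$ with $T_\gamma=t$. At such a point, choose a basis $v_1,\dots,v_d$ of $E_x^\un\oplus E_x^\st$ with $|\det(v_1,\dots,v_d,V(x))|=1$. The vectors
\[
(V(x),0),\quad(v_1,0),\ \dots,\ (v_d,0),\quad(0,1)
\]
span a unit volume in $\R^{n+1}$. The differential $DF$ vanishes on the first one, and sends the others to $(\cP_\gamma-I)v_1,\dots,(\cP_\gamma-I)v_d,V(x)$. These span the volume $|\det(I-\cP_\gamma)|$, which is non-zero by hyperbolicity.

Thus $F$ is a submersion near its zero set. This set is a curve made of arcs of periodic orbits, finitely many of which meet $\supp\beta$. Near a point of it we can take coordinates $(\tau,y)$ such that $y=F$, and such that $\partial_\tau=(V,0)$ along $\{y=0\}$. By the computation of volumes above, $\mathrm dx\dd t=|\det(I-\cP_\gamma)|^{-1}\dd\tau\dd y$ along $\{y=0\}$. Integrating over the fibre, we obtain
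\[
f_\omega(0)=\sum_\gamma\frac{h(T_\gamma)e^{\int_\gamma g}}{|\det(I-\cP_\gamma)|}\int_0^{T_\gamma^\#}\chi_\omega(\phi^\tau(x_\gamma))^2\dd\tau ,
\]
where $x_\gamma$ is any point of $\gamma$. It remains to sum over $\omega$, using $\sum\chi_\omega^2=1$.
\end{proof}

We now use the analytic Fredholm theorem \cite[Appendix C]{DZbook}: if $K(z)$ is an entire family of compact operators and $I+K(z)$ is invertible for some $z$, then $(I+K(z))^{-1}$ is meromorphic on $\C$, with principal parts of finite rank.

\begin{lm}\label{lm:discrete}
The spectrum of $X$ on $\cH$ consists of isolated eigenvalues of finite multiplicity.
\end{lm}

\begin{proof}
Let $\zeta\in\cC_c^\infty([0,+\infty[)$ be equal to $1$ on $[0,t_0]$, and consider the entire families
\[
Q(z)=\int_0^{+\infty}\zeta(t)e^{-zt}\cL_t\dd t,\qquad K(z)=\int_0^{+\infty}\zeta'(t)e^{-zt}\cL_t\dd t .
\]
Integrating by parts, we see that $Q(z)$ maps $\cH$ into the domain of $X$, that $(z-X)Q(z)=I+K(z)$, and that $Q(z)(z-X)=I+K(z)$ on the domain of $X$. The operators $K(z)$ are compact by Lemma~\ref{lm:nuclear}, and $\|K(z)\|\to0$ as $\Re z\to+\infty$. So $z-X$ is invertible outside a discrete set, and its inverse $Q(z)(I+K(z))^{-1}$ is meromorphic on $\C$ with residues of finite rank. These residues are the spectral projectors of $X$.
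\end{proof}

\begin{lm}\label{lm:mapping}
Let $E_\lambda$ and $N_z$ be the generalized eigenspaces of $X$ at $\lambda$ and of $\cL[h]$ at $z$. If $z\neq0$, then $N_z$ is the direct sum of the $E_\lambda$ such that $\Lap(h)(-\lambda)=z$.
\end{lm}

\begin{proof}
Let $W\subseteq\cH$ be a finite-dimensional subspace invariant under the semigroup. The restriction of the semigroup to $W$ is a matrix exponential. So $W$ lies in the domain of $X$, it is invariant under $X$, and $\cL[h]|_W=\int h(t)\exp(tX|_W)\dd t$. It follows that $W$ is the direct sum of the spaces $W\cap E_\lambda$, and that $\Lap(h)(-\lambda)$ is the only possible eigenvalue of $\cL[h]$ on $W\cap E_\lambda$.

Taking $W=E_\lambda$ gives $E_\lambda\subseteq N_{\Lap(h)(-\lambda)}$. For the other inclusion take $W=N_z$, which is finite-dimensional and invariant because $\cL[h]$ is compact and commutes with the semigroup.
\end{proof}

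\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) is Lemma~\ref{lm:space}, and items (ii) and (iii) are Lemma~\ref{lm:semigroup}. Item (iv) follows from Lemma~\ref{lm:discrete} and Lemma~\ref{lm:intrinsic} below. Item (v) follows from Lemmas~\ref{lm:nuclear}, \ref{lm:trace} and~\ref{lm:mapping}.
\end{proof}

\appendix

\section{The eigenvalues are the Ruelle resonances}\label{app}

\begin{lm}\label{lm:intrinsic}
Let $R$ and $\cB$ be as in Theorem~\ref{thm:smooth}. In $\{\Re z>-R\}$, the operator $X$ has the same eigenvalues on $\cH$ and on $\cB$, with the same multiplicities.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:fourier}, $\cE$ is dense in $\cC^\infty(M)$ and $\cF$ is dense in the space of smooth densities. So $\cB$, like $\cH$, contains $\cE$ as a dense subspace and embeds continuously in $\cF'$. For $u\in\cE$, $\nu\in\cF$ and $\Re z$ large, we have
\[
\langle(z-X)^{-1}u,\nu\rangle=\int_0^{+\infty}e^{-zt}\langle\cL_tu,\nu\rangle\dd t ,
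\]
whether the resolvent is taken on $\cH$ or on $\cB$. Both resolvents are meromorphic in $\{\Re z>-R\}$, so their pairings with $u$ and $\nu$ agree in this half-plane. Taking residues at a point $\lambda$, we see that the two spectral projectors at $\lambda$ restrict to the same map $\cE\to\cF'$. Each projector is bounded and of finite rank, so by density its range is the image of $\cE$. The two ranges are therefore equal.
\end{proof}

\end{document}
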